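\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\setN}{\mathbb{N}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\pre}{\mathrm{Pre}^*}
\newcommand{\post}{\mathrm{Post}^*}
\newcommand{\reach}{\xrightarrow{*}}
\newcommand{\High}{\mathrm{High}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\out}{\mathit{out}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\title[The Home-Space Problem in Every Dimension]{Small Non-Reachability Cores, and the Home-Space Problem for Petri Nets in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $H$ of configurations is a home-space for a set $X$ if $H$ stays reachable along every execution that starts in $X$. Jan\v{c}ar and Leroux proved that deciding this for semilinear sets $X,H$ of a Petri net is Ackermann-complete. We determine the complexity dimension by dimension. For every fixed $d\geq 2$, the problem for nets with control states and $d$ counters is polynomial-time many-one equivalent to the non-reachability problem with $d$ counters; for $d=1$ it is $\Pi_2^p$-complete. The main ingredient is that every semilinear set has an inductive semilinear non-reachability core of doubly exponential norm, computable in exponential space. Only Ackermannian bounds were known for such cores. It follows that structural liveness of general Petri nets and the semilinear universal problem are EXPSPACE-complete. We also show that it is decidable whether a reachability set includes a semilinear home-space.
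\end{abstract}

\maketitle

\section{Introduction}

A transition system consists of configurations and of a step relation $\rightarrow$, whose reflexive and transitive closure we denote by $\reach$. Many requirements on such a system say that something always remains possible: a protocol can always be reset, or an action can always be performed again. They are captured by calling $H$ a \emph{home-space for} $X$ if no execution from $X$ leads to a configuration that cannot reach $H$. In the \emph{semilinear home-space problem}, the system is a Petri net with $d$ counters (places), possibly with control states, and $X,H$ are semilinear.

The natural yardstick is the reachability problem. It is Ackermann-complete~\cite{LS19,CO21,Ler21}, and its complexity depends strongly on the dimension $d$. With control states and numbers in binary, it is NP-complete for $d=1$~\cite{HKOW09} and PSPACE-complete for $d=2$~\cite{BEF21}. Two recent preprints show PSPACE-completeness for $d=3$~\cite{CFF26,WT26}. For $d\geq 4$ it lies in the fast-growing class $\mathbf{F}_d$~\cite{FYZ24}, and its exact complexity is unknown.

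De Frutos Escrig and Johnen~\cite{EJ89} decided the home-space problem when $X$ is a singleton and the linear components of $H$ share their periods. Jan\v{c}ar and Leroux~\cite{JL24} solved the general case and proved it Ackermann-complete. Their tool is a \emph{non-reachability core} for $H$, a set that cannot reach $H$ but is reachable from every configuration that cannot reach $H$. They compute a semilinear core for each of the $m$ linear components of $H$, within a time bound at the level of $F_{8d+6}$, and combine these cores by a reachability query on $m$ copies of the counters. This analysis gives no primitive-recursive bound even for fixed $d$. They also obtain inductive cores for all semilinear sets, and remark that \cite{Ler24} makes these computable in Ackermannian time.

The paper~\cite{JL24} leaves open the complexity of the semilinear universal problem, the complexity of recognizing cores, and the decidability of whether a reachability set includes a semilinear home-space. A related gap concerns \emph{structural liveness}, the question whether a net has a live configuration. It is EXPSPACE-hard~\cite{JP19} and it is in EXPSPACE for structurally bounded nets~\cite{JLV26}. For general nets, the upper bound recorded in~\cite{JLV26} is Ackermannian.

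\medskip
\emph{Our contribution.}
We show that cores are much simpler than reachability. Every semilinear set has an inductive semilinear core that is computable in exponential space, and in polynomial space if $d$ is fixed. We use this to reduce the home-space problem to a single non-reachability query, in polynomial time and without adding any counter, for every fixed $d\geq 2$. The converse reduction is easy, so the two problems have the same complexity in each of these dimensions, whatever that complexity turns out to be. The range $d\geq 2$ is optimal unless the polynomial hierarchy collapses. We then settle the three questions of~\cite{JL24} and the complexity of structural liveness. Only our statements on the home-space problem in dimension $3$ rely on the preprints~\cite{CFF26,WT26}.

Several ideas that we use are known. The separation of counters into small and large ones by increasing thresholds goes back to Rackoff~\cite{Rac78}. Strongly connected graphs on the small counters, lattices generated by their cycles, and the use of the Steinitz lemma appear in Leroux's work on mutual reachability~\cite{Ler13a,Ler19,Ler22}; lattices play a similar role in~\cite{JLV26}. Working modulo the periods of $H$ is an idea of~\cite{EJ89,JL24}. The new point is that, after a suitable execution, these tools apply to arbitrary nets, with no assumption of reversibility or boundedness.

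\medskip
\emph{Organization of the paper.}
Section~\ref{sec:general} presents the approach for general transition systems, and Section~\ref{sec:prelim} states the results. Section~\ref{sec:low} gives the lower bounds and treats $d\leq 3$, assuming the theorem on small cores. That theorem is proved in Sections~\ref{sec:frames} and~\ref{sec:size}. Section~\ref{sec:reduction} gives the reduction for $d\geq 4$. Sections~\ref{sec:expspace} and~\ref{sec:inside} contain the further applications, and Section~\ref{sec:concl} says what remains open.

\section{A General Approach to Constructing Cores}\label{sec:general}

Let $(S,\rightarrow)$ be a transition system. For $X\subseteq S$, let $\post(X)$ be the set of configurations reachable from $X$, let $\pre(X)$ be the set of those that can reach $X$, and let $\overline{X}=S\smallsetminus X$. We write $X\reach Y$ if $\post(X)$ meets $Y$, and we identify configurations with singletons. The set $X$ is \emph{inductive} if $\post(X)=X$. Thus $H$ is a home-space for $X$ if{f} $\post(X)\subseteq\pre(H)$. Following~\cite{JL24}, a set $C$ is a \emph{(non-reachability) core} for $H$ if
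\[C\subseteq\overline{\pre(H)}\subseteq\pre(C).\]

A core only has to be reachable from $\overline{\pre(H)}$. So we may first let the system run into a region $B$ where it behaves simply, and analyze it only there.

\begin{prop}\label{prop:general}
Let $H,B,C,W\subseteq S$ satisfy the following conditions:
\begin{enumerate}
\item $\pre(B)=S$;
\item $C$ is inductive and disjoint from $H$;
\item $B\smallsetminus W\subseteq\pre(H)$;
\item $W\subseteq\pre(C)$.
\end{enumerate}
Then $C$ is a core for $H$. Moreover, for every $X$, the set $H$ is not a home-space for $X$ if{f} $X\reach C$, and this holds if{f} $X\reach W$.
\end{prop}
\begin{proof}
Condition (2) gives $C\subseteq\overline{\pre(H)}$. A configuration that cannot reach $H$ reaches $B$ by (1), and does so inside $W$ by (3). With (4) we get $\overline{\pre(H)}\subseteq\pre(W)\subseteq\pre(C)$. Hence $C$ is a core, and the three sets $\pre(\overline{\pre(H)})$, $\pre(W)$, $\pre(C)$ coincide.
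\end{proof}

The set $W$ need not be a core. It will have a simpler shape than $C$, which matters in Section~\ref{sec:reduction}.

\section{Basic Notions, and Main Results}\label{sec:prelim}

\para{Vectors}
We write $[i,j]$ for integer intervals and $\vec e_1,\dots,\vec e_d$ for the unit vectors of $\setZ^d$, where $d\geq1$. The \emph{norm} $\norm{\cdot}$ of a vector, or of a finite object built from vectors, is the largest absolute value of an entry. For $P\subseteq\setZ^d$, by $P^*$ we denote the set of finite sums of elements of $P$, including $\vec 0$. The expression $d^{O(d)}$ stands for $(d+1)^{cd}$ with an absolute constant $c$. Numbers are encoded in binary.

\para{Nets}
A \emph{net} $A=(Q,T)$ of dimension $d$ has a finite set $Q$ of states and a finite set $T$ of \emph{actions} $a=(p,\vec a_-,\vec a_+,q)$, where $p,q\in Q$ and $\vec a_-,\vec a_+\in\setN^d$. A \emph{configuration} is a pair $x=(q,\vec x)\in Q\times\setN^d$. We use the bold letter for its vector, and write $x(j)=\vec x(j)$ and $x+\vec z=(q,\vec x+\vec z)$. The action $a$ yields the steps $(p,\vec z+\vec a_-)\rightarrow(q,\vec z+\vec a_+)$ for $\vec z\in\setN^d$. Its \emph{displacement} is $\Delta(a)=\vec a_+-\vec a_-$, and $\Delta$ extends additively to sequences. The \emph{reverse} of $A$ has the actions $(q,\vec a_+,\vec a_-,p)$. For $I\subseteq[1,d]$, the restrictions $A|_I$ and $x|_I$ keep the states and the counters in $I$.

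\emph{Petri nets} are the nets with one state. Splitting each action into a subtraction and an addition turns a net into a vector addition system with states of the same dimension, so the results on reachability quoted above apply to nets.

\para{Semilinear sets}
A \emph{linear set} has the form $b+P^*$, with a configuration $b$ (the \emph{base}) and a finite set $P\subseteq\setN^d$ (the \emph{periods}). A \emph{semilinear set} is a finite union of linear sets, given by their bases and periods. For semilinear $X$ and $Y$, the question whether $X\reach Y$ reduces in polynomial time to reachability in the same dimension: new initial states generate $X$ by loops, and new final states subtract the elements of $Y$.

\para{Three standard facts}
\begin{itemize}
\item \emph{Carath\'eodory and Cramer} (see~\cite{Sch86}). Let $P\subseteq\setZ^d$ have norm at most $\beta\geq1$, and let $\vec z\in\setZ^d$ lie in the cone generated by $P$. Then $t\vec z=\sum_{\vec r\in R}t_{\vec r}\vec r$ for a linearly independent $R\subseteq P$, some $t\in[1,(d\beta)^d]$, and $t_{\vec r}\in\setN$. If $\norm{\vec z}\leq\beta$, we can also require $t_{\vec r}\leq(d\beta)^d$.
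\item \emph{Steinitz}~\cite{GS80}. Any $k$ vectors of $\setZ^d$ with norms at most $\beta$ and sum $\vec z$ can be ordered so that, for each $t\leq k$, the sum of the first $t$ vectors is within distance $2d\beta$ of $(t/k)\vec z$.
\item \emph{Rackoff}~\cite{Rac78}. Let $K\geq2$ bound the number of states of a net, its norm, and the norm of a configuration $y$. If a configuration $x$ can reach $y+\setN^d$, then it can do so in at most $K^{d^{O(d)}}$ steps.
\end{itemize}

\para{Main results}
The main theorem is the following.

\begin{thm}\label{thm:main}
For every fixed $d\geq2$, the semilinear home-space problem for nets of dimension $d$ and the non-reachability problem for nets of dimension $d$ are polynomial-time many-one equivalent. In particular, the former is PSPACE-complete for $d=2,3$ and belongs to $\mathbf F_d$ for $d\geq4$. For $d=1$ it is $\Pi_2^p$-complete.
\end{thm}

It rests on the next theorem, where $d$ is part of the input.

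\begin{thm}\label{thm:core}
Let $A=(Q,T)$ be a net of dimension $d$, and let $H$ be a union of $m\geq1$ linear sets. Let $N\geq d+1$ bound $|Q|$, $|T|$, $\norm A$ and $\norm H$. Then $H$ has an inductive core that is a union of linear sets, each with at most $d$ periods and of norm at most $N^{m\cdot d^{O(d)}}$. Such a presentation can be enumerated in space polynomial in $n+d^d$, where $n$ is the size of $A$ and $H$.
\end{thm}

A configuration $x$ is \emph{live} if, for every action, the configurations that enable it form a home-space for $x$.

\begin{thm}\label{thm:expspace}
The following problems for Petri nets, and for nets, are EXPSPACE-complete:
\begin{enumerate}
\item given a semilinear set $S$, is every configuration reachable from $S$ (the \emph{semilinear universal problem})?
\item given a semilinear set $H$ and an inductive semilinear set $C$, is $C$ a core for $H$?
\item is there a live configuration (\emph{structural liveness})?
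\end{enumerate}
In fixed dimension they are in PSPACE. A structurally live net has a live configuration of norm at most $N^{d^{O(d)}}$, where $N\geq d+1$ bounds $|Q|$, $|T|$ and $\norm A$.
\end{thm}

\begin{thm}\label{thm:inside}
Given a net and a configuration $x_0$, it is decidable whether $\post(x_0)$ includes a semilinear home-space for $x_0$.
\end{thm}

\section{Lower Bounds, and Dimensions up to Three}\label{sec:low}

The following reduction is that of~\cite[Section 4]{JL24}, with its control places read as states.

\begin{prop}\label{prop:hard}
For every $d$, non-reachability in dimension $d$ reduces in polynomial time to the home-space problem in dimension $d$, with singletons $X$ and $H$.
\end{prop}
\begin{proof}
Given $A$, $x$ and $y=(p,\vec y)$, add states $\mathit{test}$ and $\mathit{sink}$. Add the action $(p,\vec y,\vec 0,\mathit{test})$, the actions $(q,\vec 0,\vec 0,\mathit{sink})$ for $q\in Q$, and the actions $(\mathit{test},\vec e_j,\vec 0,\mathit{sink})$ and $(\mathit{sink},\vec e_j,\vec 0,\mathit{sink})$ for $j\in[1,d]$. The only configuration that cannot reach $H=\{(\mathit{sink},\vec 0)\}$ is $(\mathit{test},\vec 0)$. It is reachable from $x$ if{f} $x\reach y$ in $A$.
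\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d\leq3$, assuming Theorem~\ref{thm:core}]
By Theorem~\ref{thm:core}, $H$ is not a home-space for $X$ if{f} there is a linear set $L$ of polynomial size such that $X\reach L$ holds and $L\reach H$ fails. We guess $L$ and ask two reachability queries in dimension $d$.

For $d=1$ this puts the home-space problem in $\Pi_2^p$, by~\cite{HKOW09}. For a net without actions the problem asks whether $X\subseteq H$, which is $\Pi_2^p$-hard already for linear subsets of $\setN$~\cite{Sim18}.

For $d=2,3$ we get membership in PSPACE, by~\cite{BEF21} and~\cite{CFF26,WT26}. Hardness follows from Proposition~\ref{prop:hard}. So the home-space problem and non-reachability are both PSPACE-complete, and hence equivalent.
\end{proof}

\section{An Inductive Core via Frames}\label{sec:frames}

In this section and the next we fix a net $A$ and a set
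\[H=H_1\cup\dots\cup H_m,\qquad H_i=B_i+P_i^*,\]
where $B_i$ is a finite set of configurations and $P_i\subseteq\setN^d$ is finite. Allowing several bases will be useful for liveness. Let $N\geq d+1$ bound $|Q|$, $|T|$, $\norm A$ and all $\norm{B_i}$, $\norm{P_i}$. We put
\[s_0=N,\qquad \lambda_k=(Ns_k)^{2d+5},\qquad s_{k+1}=N\lambda_k^{\,d}.\]
For $k\leq d$ these numbers are at most $N^{d^{O(d)}}$.

\subsection{Frames}

Let $I\subseteq[1,d]$ and $k=|I|$. We view the transition system of $A|_I$ as a graph whose edges are labelled by actions of $A$, so that paths have displacements in $\setZ^d$. A \emph{frame on} $I$ is a bottom strongly connected component $G$ of this graph that has at most $s_k$ nodes, all of norm at most $s_k$. There are finitely many frames. When $G$ is fixed, we write
\[J=[1,d]\smallsetminus I,\qquad s=s_k,\qquad\lambda=\lambda_k,\qquad\ell=(Ns)^{2d+2}.\]
Note that $G$ has at most $Ns$ edges, and that $\lambda\geq 3N\ell+(2d+1)Ns$.

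A configuration $x$ is \emph{over} $G$ if $x|_I$ is a node of $G$. Every execution from such an $x$ follows a path of $G$. Conversely, a path of length $t$ from $x|_I$ can be executed from $x$ if $x(j)\geq Nt$ for all $j\in J$. We put
\[\High_G=\{x\text{ over }G\mid x(j)\geq\lambda\text{ for all }j\in J\}.\]

A \emph{cycle} is a closed path, possibly empty; its displacement vanishes on $I$. It is \emph{full} if it uses every edge of $G$. By Euler's theorem, a multiset of edges that contains every edge and is balanced at every node can be arranged into a full cycle starting at any node. A set $P\subseteq\setN^d$ is \emph{recurrent} for $G$ if some full cycle has its displacement in $P^*$. The frame is \emph{pumpable} if some full cycle has a nonnegative displacement, that is, if $\{\vec e_1,\dots,\vec e_d\}$ is recurrent.

\begin{lem}\label{lem:short}
If $P$ is recurrent for $G$ and $\norm P\leq N$, then some full cycle of length at most $\ell$ has its displacement in $P^*$.
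\end{lem}
\begin{proof}
Decompose a full cycle with displacement in $P^*$ into simple cycles. Each edge $e$ lies on one of them, say $c_e$. Then $-\Delta(c_e)$ is in the cone generated by $-P$ and the displacements of simple cycles. All these vectors have norm at most $Ns$. By Carath\'eodory and Cramer, there is a multiset of at most $(d+1)(dNs)^d$ simple cycles that contains $c_e$ and has its total displacement in $P^*$. Merging these multisets over all $e$ gives a full cycle of length at most $Ns\cdot s\cdot(d+1)(dNs)^d\leq\ell$.
\end{proof}

\begin{lem}\label{lem:bottom}
For every configuration $x$ there are a pumpable frame $G$ and a configuration $y\in\High_G$ such that $x\reach y$ and $\High_G$ is a home-space for $y$.
\end{lem}
\begin{proof}
For $I\subseteq[1,d]$, let $\Up_I$ be the set of configurations whose entries outside $I$ are all at least $\lambda_{|I|}$. Choose $I$ of the least cardinality $k$ such that $\Up_I$ is a home-space for some $x'\in\post(x)$. The choice is possible since $\Up_{[1,d]}$ contains all configurations. For $i\in I$, the set $\Up_{I\smallsetminus\{i\}}$ is a home-space for no element of $\post(x)$. Treating the indices $i\in I$ one after another, and then moving into $\Up_I$, we get from $x'$ to some $x''\in\Up_I$ that can reach none of the sets $\Up_{I\smallsetminus\{i\}}$.

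We claim that, if $k\geq1$, all nodes reachable from $x''|_I$ in $A|_I$ have norm less than $\lambda_{k-1}$. Otherwise take a shortest path to a node with an entry at least $\lambda_{k-1}$, say at $i$. Its length is at most $N\lambda_{k-1}^k\leq s_k$. It can thus be executed from $x''$, and it leaves the counters outside $I$ with values at least $\lambda_k-Ns_k\geq\lambda_{k-1}$. So it leads to $\Up_{I\smallsetminus\{i\}}$, a contradiction.

Hence at most $s_k$ nodes are reachable from $x''|_I$, all of norm at most $s_k$; this is trivially true also for $k=0$. A path of length less than $s_k$ leads to a bottom component $G$, which is a frame. We execute this path from $x''$ and then move into $\Up_I$. This gives $y\in\High_G$ for which $\High_G$ is a home-space.

It remains to show that $G$ is pumpable. From any element of $\High_G$ we can execute a path of length at most $Ns^2$ that uses all edges. By doing so and returning to $\High_G$, again and again, we get $y=y_0\reach y_1\reach\cdots$ where each segment uses all edges. By Dickson's lemma there are $t<t'$ with $y_t|_I=y_{t'}|_I$ and $\vec y_t\leq\vec y_{t'}$. The execution between them follows a full cycle with a nonnegative displacement.
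\end{proof}

\subsection{Reachability modulo a Recurrent Direction}

Let $Z_G$ be the set of displacements of the cycles of length at most $s$. Then $Z_G^*$ contains the displacement of every cycle. Let $\Lambda_G$ be the group generated by $Z_G$. For $x,y$ over $G$ we write
\begin{align*}
x\leadsto_G y&\quad\text{if }\ \vec y-\vec x\in\Delta(\pi)+Z_G^*\ \text{ for some path $\pi$ from $x|_I$ to $y|_I$},\\
x\sim_G y&\quad\text{if }\ \vec y-\vec x\in\Delta(\pi)+\Lambda_G\ \text{ for some path $\pi$ from $x|_I$ to $y|_I$}.
\end{align*}
By removing cycles we may assume that $\pi$ has length less than $s$. The relation $\leadsto_G$ is reflexive and transitive. Since $G$ is strongly connected, $\sim_G$ is an equivalence, and the choice of $\pi$ in its definition is immaterial. For $x$ over $G$, $x\reach y$ implies $x\leadsto_Gy$, which implies $x\sim_Gy$. The next lemma is a partial converse.

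\begin{lem}\label{lem:connect}
Let $\theta$ be a full cycle of length at most $\ell$ with displacement $\vec p\geq\vec 0$.
\begin{enumerate}
\item For each simple cycle $c$, every node lies on cycles of length at most $3\ell$ with displacements $2\vec p+\Delta(c)$ and $2\vec p-\Delta(c)$.
\item If $x,y\in\High_G$ and $x\sim_Gy$, then $x\reach y+t\vec p$ for some $t\in\setN$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take the edges of $\theta$ twice, and add or remove those of $c$. The resulting multiset is balanced and still contains every edge.

(2) Execute from $x$ a path of length less than $s$ to $y|_I$, reaching $x'$. Then $\vec y-\vec x'\in\Lambda_G$. So $\vec y-\vec x'=\vec z_1+\dots+\vec z_k$, where each $\vec z_i$ is, up to sign, the displacement of a simple cycle. The $J$-entries of $\vec x'$ and $\vec y$ are at least $\lambda-Ns$. By the Steinitz lemma we can order the $\vec z_i$ so that the $J$-entries of all vectors $\vec x'+\vec z_1+\dots+\vec z_i$ are at least $\lambda-Ns-2dNs\geq3N\ell$. As $\vec p\geq\vec 0$, we can execute in turn the cycles from (1) with displacements $2\vec p+\vec z_1,\dots,2\vec p+\vec z_k$. We end in $y+2k\vec p$.
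\end{proof}

\subsection{The Core}

For a frame $G$ we put $U_G=\post(\High_G)$ and
\begin{align*}
C_G&=\{x\in U_G\mid\text{there is no }h\in H\cap U_G\text{ with }x\leadsto_Gh\},\\
W_G&=\{x\in\High_G\mid\text{there are no $i$ and }h\in H_i\cap U_G\text{ with $P_i$ recurrent for $G$ and }x\sim_Gh\}.
\end{align*}
Let $B$, $C$, $W$ be the unions of the sets $\High_G$, $C_G$, $W_G$, respectively, over all pumpable frames.

\begin{prop}\label{prop:iscore}
The sets $H,B,C,W$ satisfy the conditions of Proposition~\ref{prop:general}.
\end{prop}
\begin{proof}
Condition (1) follows from Lemma~\ref{lem:bottom}. Each $C_G$ is inductive because $U_G$ is inductive and $\leadsto_G$ is transitive. It is disjoint from $H$ because $\leadsto_G$ is reflexive. This gives (2).

For (3), let $x\in\High_G\smallsetminus W_G$. Then $x\sim_Gh$ for some $h\in H_i\cap U_G$ with $P_i$ recurrent. Choose $y\in\High_G$ with $y\reach h$; then $x\sim_Gy$. Lemmas~\ref{lem:short} and~\ref{lem:connect} give $\vec p\in P_i^*$ and $t\in\setN$ with $x\reach y+t\vec p$. By monotonicity, $y+t\vec p\reach h+t\vec p\in H_i$.

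For (4), let $x\in W_G$ with $G$ pumpable. Take a full cycle of length at most $\ell$ with displacement $\vec w\geq\vec 0$. All configurations $x+t\vec w$, $t\in\setN$, are reachable from $x$ and lie in $\High_G$. Suppose that none of them is in $C_G$. Then for each $t$ there are an index $i$, a base $b\in B_i$, a path $\pi$ of length less than $s$, and coefficient vectors $u_t\in\setN^{P_i}$, $n_t\in\setN^{Z_G}$ such that
\[\vec b+\sum_{\vec p\in P_i}u_t(\vec p)\,\vec p\;=\;\vec x+t\vec w+\Delta(\pi)+\sum_{\vec z\in Z_G}n_t(\vec z)\,\vec z,\]
and this is the vector of some $h_t\in H_i\cap U_G$ with $x\sim_G h_t$. By Dickson's lemma, some $t<t'$ share $i,b,\pi$ and satisfy $u_t\leq u_{t'}$ and $n_t\leq n_{t'}$. Subtracting the two equations gives $(t'-t)\vec w+\vec z'\in P_i^*$ for some $\vec z'\in Z_G^*$. This vector is the displacement of a full cycle. So $P_i$ is recurrent, and $h_t$ contradicts $x\in W_G$.
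\end{proof}

\section{The Core is Small}\label{sec:size}

\subsection{Boolean Combinations}

The set $Z_G$ can have doubly exponentially many elements. We therefore need a bound on complements in which the number of periods does not enter the exponent. Huynh~\cite{Huy86} proved a related bound on the least element outside a semilinear set, and the first step below is the decomposition of~\cite{CH16}.

\begin{lem}\label{lem:boolean}
Let $\beta\geq d+1$, and let $S_i=B_i'+P_i'^{\,*}$ for $i\in[1,k]$, where $B_i',P_i'\subseteq\setZ^d$ have norm at most $\beta$. The intersection of $\setN^d$ with any Boolean combination of $S_1,\dots,S_k$ is a union of linear sets of norm $\beta^{O(d(d+k))}$, each with at most $d$ periods. The periods can be taken from a set $\Pi$ that depends only on $P_1',\dots,P_k'$ and that, for fixed $d$, is computable from them in polynomial time.
\end{lem}
\begin{proof}
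Put $\delta=(d\beta)^d$.

\emph{Independent periods.} Write an element of $P_i'^{\,*}$ with the lexicographically least vector $u$ of coefficients. The periods whose coefficients are at least $\delta$ are linearly independent. Indeed, otherwise Cramer's rule gives a nonzero integer dependency $u'$ among them of norm at most $\delta$, and one of $u\pm u'$ is a smaller vector of coefficients. Since $|P_i'|\leq(2\beta+1)^d$, the set $S_i$ is a finite union of sets $\vec b+R^*$ with $R\subseteq P_i'$ independent and $\norm{\vec b}\leq\beta^{O(d)}$.

\emph{Cells.} Complete each independent subset $R$ of each $P'_i$, including the empty one, to a basis by unit vectors. The coordinates of a vector $\vec z$ in this basis have the form $f(\vec z)/\mu_R$, where $\mu_R$ is a positive integer and $f$ is an integer linear form with coefficients of absolute value at most $\delta$. Let $F$ be the set of all these forms; it contains the coordinate forms. Let $\mu$ be the product of all $\mu_R$, and let $\gamma=\beta^{O(d)}$ bound $|f(\vec b)|$ for $f\in F$ and the above vectors $\vec b$.

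We partition $\setN^d$ into \emph{cells} by prescribing, for each $f\in F$, one of the conditions $f(\vec x)\leq-\gamma-1$, $f(\vec x)\geq\gamma+1$, or $f(\vec x)=c$ with $c\in[-\gamma,\gamma]$. The sign of each $f(\vec x-\vec b)$ is constant on a cell. Hence
\begin{equation}\label{eq:periodic}
\text{two points of a cell that are congruent modulo $\mu$ lie in the same sets $S_i$.}
\end{equation}
Each cell is the set of integer points of a polyhedron in the nonnegative orthant. By Cramer's rule, the vertices of this polyhedron have norm $\beta^{O(d^2)}$. Its extreme rays are spanned by vectors from the set $\Pi_0$ of the nonzero vectors $\vec r\in\setN^d$ that Cramer's rule yields, up to sign, for $d-1$ independent equations $f(\vec r)=0$ with $f\in F$. These vectors have norm $\beta^{O(d^2)}$ too.

\emph{Small periods.} The number $\mu$ may be huge, so we replace it. Let $\vec r\in\Pi_0$. If $\vec r$ is in the cone of $P_i'$, choose $t_i\in[1,\delta]$ with $t_i\vec r\in P_i'^{\,*}$; otherwise put $t_i=1$. Let $\hat{\vec r}=t_1\cdots t_k\,\vec r$, and let $\Pi$ consist of these vectors. For fixed $d$, all of this is computable in polynomial time, by trying all independent subsets of each $P'_i$.

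Suppose that $\vec r$ spans an extreme ray of a cell $Y$. We claim that for $\vec x\in Y$ we have $\vec x\in S_i$ if{f} $\vec x+\hat{\vec r}\in S_i$. This is clear if $Y\cap S_i=\emptyset$. Otherwise, by~\eqref{eq:periodic}, $S_i$ contains an infinite progression with difference $\mu\vec r$. So $\vec r$ lies in the cone of $P_i'$, which is closed, and thus $\hat{\vec r}\in P_i'^{\,*}$. Using~\eqref{eq:periodic} in the last step, we get
\[\vec x\in S_i\;\Rightarrow\;\vec x+\hat{\vec r}\in S_i\;\Rightarrow\;\vec x+\mu\hat{\vec r}\in S_i\;\Rightarrow\;\vec x\in S_i.\]

\emph{Conclusion.} Any $\vec x\in Y$ is a convex combination of vertices plus a nonnegative real combination of at most $d$ such vectors $\hat{\vec r}$. Remove the integer parts of the coefficients of the latter. What remains is a point $\vec x_0\in Y$ of norm $\beta^{O(d(d+k))}$. The linear set with base $\vec x_0$ and these periods contains $\vec x$. By the claim, all its points lie in the same sets $S_i$ as $\vec x$.
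\end{proof}

\subsection{Proof of Theorem~\ref{thm:core}}

Fix a frame $G$ on $I$. For a node $v$ and a set $S$ of configurations, let $S[v]$ be the set of vectors of those $x\in S$ with $x|_I=v$. Let $P_i^I$ consist of the periods in $P_i$ that vanish on $I$, and let $E_J=\{\vec e_j\mid j\in J\}$.

\begin{lem}\label{lem:slices}
There are sets $B_v$ and $B_{i,v}$ of vectors of norm $N^{d^{O(d)}}$ such that $U_G[v]=B_v+E_J^*$ and, for every generating set $\Gamma$ of the group $\Lambda_G$,
\begin{align*}
\{x\mid x\leadsto_Gh\text{ for some }h\in H_i\cap U_G\}[v]&=\setN^d\cap\big(B_{i,v}+(P_i^I\cup-Z_G)^*\big),\\
\{x\mid x\sim_Gh\text{ for some }h\in H_i\cap U_G\}[v]&=\setN^d\cap\big(B_{i,v}+(P_i^I\cup\Gamma\cup-\Gamma)^*\big).
\end{align*}
\end{lem}
\begin{proof}
Consider the net whose states are the nodes of $G$ and whose actions are the edges of $G$. Membership in $U_G$ is a coverability question in its reverse. By Rackoff's bound, every $h\in U_G$ is reachable from $\High_G$ in at most $\kappa=N^{d^{O(d)}}$ steps. Put $\varrho=\lambda+N\kappa$. Executing the same steps backward shows that
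\begin{equation}\label{eq:truncate}
h\in U_G,\quad h'|_I=h|_I,\quad h'(j)\geq\min\{h(j),\varrho\}\text{ for all }j\in J\quad\Longrightarrow\quad h'\in U_G.
\end{equation}
So we can take for $B_v$ the elements of $U_G[v]$ of norm at most $\varrho$.

Now let $h\in H_i\cap U_G$, written as a base plus a sum of periods. Keep all summands that do not vanish on $I$; there are at most $ds$ of them. For each $j\in J$ keep also $\varrho$ summands with a positive $j$-th entry, or all of them if there are fewer. By~\eqref{eq:truncate}, the result lies in $H_i\cap U_G$. Conversely, $H_i\cap U_G$ is closed under adding $P_i^I$. Hence $H_i\cap U_G=H_i^0+(P_i^I)^*$, where $H_i^0$ consists of its elements of norm at most $N(1+ds+d\varrho)$. We take for $B_{i,v}$ the vectors $\vec h-\Delta(\pi)$, where $h\in H_i^0$ and $\pi$ is a path of length less than $s$ from $v$ to $h|_I$. Both equalities then follow from the definitions.
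\end{proof}

The set $\High_G[v]$ is linear, with periods $E_J$. Taking $\Gamma=Z_G$, we see that $C_G[v]$ and $W_G[v]$ are Boolean combinations of at most $m+1$ sets as in Lemma~\ref{lem:boolean}, with $\beta=N^{d^{O(d)}}$. This proves the following.

\begin{prop}\label{prop:size}
The sets $C_G$ and $W_G$ are unions of linear sets of norm at most $N^{m\cdot d^{O(d)}}$, each with at most $d$ periods, all vanishing on $I$.
\end{prop}

\begin{prop}\label{prop:space}
Given $I$ and a linear set $L$ whose periods vanish on $I$, we can decide whether $L\subseteq C_G$ for some pumpable frame $G$ on $I$. The same holds for $W_G$. The space needed is polynomial in $m$, $\log N$, $d^d$, the sizes of $A$ and $L$, and the space needed to recognize the elements of the sets $B_i$ and $P_i$.
\end{prop}
\begin{proof}
Each test below is an exhaustive search among objects of polynomial size, or a search for a path in a graph with vertices of polynomial size. It uses only earlier tests, so Savitch's theorem is applied a bounded number of times.
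\begin{itemize}
\item The base of $L$ determines a node $v$, and hence the only candidate for $G$. We check that at most $s$ nodes are reachable from $v$, that they have norm at most $s$, and that they can all reach $v$.
\item We recognize displacements of paths of bounded length by guessing the paths step by step. This recognizes $Z_G$, and by the bound $\kappa$ it also recognizes $U_G$.
\item For $P\subseteq\setZ^d$, the Steinitz lemma shows that $\vec z\in P^*$ if{f} steps from $P$ lead from $\vec 0$ to $\vec z$ through vectors of norm at most $\norm{\vec z}+2d\norm P$.
\item By Lemma~\ref{lem:short} and Euler's theorem, a set $P$ of norm at most $N$ is recurrent if{f} every edge lies on a cycle of length at most $\ell$ with displacement in $P^*$. This also decides whether $G$ is pumpable.
\item We can now recognize $H_i^0$ and $B_{i,v}$, and hence $C_G$ and $W_G$, by Lemma~\ref{lem:slices}.
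\end{itemize}
Finally, Lemma~\ref{lem:boolean} applies to $(L\smallsetminus C_G)[v]$ and $(L\smallsetminus W_G)[v]$. If such a set is nonempty, it contains a vector of polynomial size, and we try all these vectors.
\end{proof}

Theorem~\ref{thm:core} follows. The set $C$ is an inductive core by Proposition~\ref{prop:iscore}. We run through all $I$ and all linear sets within the bounds of Proposition~\ref{prop:size}, and output those that pass the test for $C_G$ in Proposition~\ref{prop:space}.

\begin{rem}
For fixed $d$, the bound $N^{O(m)}$ has the right form. Take $d=1$, no actions, and $H=p_1\setN\cup\dots\cup p_m\setN$ for distinct primes $p_i\in[N/2,N]$. The only core is $\overline H$. It is infinite, and every period of a linear subset of $\overline H$ is divisible by $p_1\cdots p_m$.
\end{rem}

\section{A Polynomial Reduction that Preserves the Dimension}\label{sec:reduction}

We now fix $d\geq4$ and an instance $A,X,H$, and take $N$ as small as allowed. The word ``polynomial'' refers to the size of this instance, which is available to all algorithms below.

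A \emph{tester} is a net of dimension $d$ with an entry state for each $q\in Q$ and a state $\out$. It \emph{accepts} $(q,\vec x)$ if it can reach $(\out,\vec 0)$ from the entry for $q$ with the counter values $\vec x$. Testers can be combined to accept unions.

\begin{prop}\label{prop:tester}
A tester accepting exactly $W$ is constructible in polynomial time.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d\geq4$, assuming Proposition~\ref{prop:tester}]
We build a net that generates an element of $X$, runs $A$, and then enters the tester. It reaches $(\out,\vec 0)$ if{f} $X\reach W$. By Propositions~\ref{prop:general} and~\ref{prop:iscore}, this holds if{f} $H$ is not a home-space for $X$. The converse reduction is Proposition~\ref{prop:hard}.
\end{proof}

The difficulty in Proposition~\ref{prop:tester} is that $W$ may have exponentially many linear components, and the tester has no spare counter to remember one. It will use the counters in $I$, which are bounded, as memory. When there are too few of them, we show that only polynomially many periods are needed, or we make one more counter bounded.

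\subsection{Two Constructions of Testers}

In the next two lemmas $\mathcal L$ is a family of presentations of linear sets. Each has at most $d$ periods and norm less than $2^k$, where $k$ is polynomial. Membership in $\mathcal L$ is decidable in polynomial space.

\begin{lem}\label{lem:four}
If all periods in $\mathcal L$ vanish on a given set $K$ of four coordinates, then a tester for $\bigcup\mathcal L$ is constructible in polynomial time.
\end{lem}
\begin{proof}
A machine with $t$ bits of memory can be simulated with polynomially many states and two counters $u_1,u_2\in[0,M]$ with zero tests, where $M=2^t$. The memory is a circular tape stored in $u_1$. To move the head, we halve $u_1$ with the help of $u_2$, read the remainder, and add $2^{t-1}$ times the bit to be written.

Put $E=2^{k+2}$. The tester keeps these counters by adding $E\cdot(u_1,M-u_1,u_2,M-u_2)$ to the counters in $K$. It tests $u_1$ for zero by subtracting $EM$ from the second of them and adding it back, and similarly for $u_2$. From the entry for $q$ it proceeds as follows.
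\begin{enumerate}
\item It adds $E\cdot(0,M,0,M)$ to the counters in $K$.
\item It guesses a presentation $(q,\vec b)+R^*$ in its memory, and checks that it is in $\mathcal L$.
\item Any number of times, it picks $\vec r\in R$ and subtracts it, bit by bit, from the counters outside $K$.
\item It subtracts $\vec b$ in $dk$ consecutive stages. Each stage reads one bit of $\vec b$, and subtracts the corresponding power of two or nothing.
\item It sets $u_1=u_2=0$, subtracts $E\cdot(0,M,0,M)$, and enters $\out$.
\end{enumerate}
It clearly accepts all of $\bigcup\mathcal L$.

Conversely, consider an accepting execution. The sum of the counters in $K$ changes only in (1), (4) and (5). Whatever the memory answers, (4) subtracts less than $E$ from this sum. So the counters in $K$ initially sum to less than $E$. Throughout the simulation they therefore hold $\vec a+E\cdot(u_1,M-u_1,u_2,M-u_2)$, with integers $u_1,u_2$ and with all entries of $\vec a$ less than $E$. Nonnegativity then forces $u_1,u_2\in[0,M]$ and makes the zero tests exact. Hence the simulation is faithful, and the accepted configuration lies in $\bigcup\mathcal L$.
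\end{proof}

\begin{lem}\label{lem:list}
Suppose that all periods in $\mathcal L$ come from a list of polynomial size, and that
\begin{enumerate}
\item[(a)] the list is computable in polynomial time, or
\item[(b)] it is computable in polynomial space, and its vectors vanish on two given coordinates.
\end{enumerate}
Then a tester for $\bigcup\mathcal L$ is constructible in polynomial time.
\end{lem}
\begin{proof}
We pad the list with zero vectors to a known polynomial length, and ignore zero periods. The tester chooses $d$ positions in the list and keeps them in its state; let $R$ be the set of vectors at these positions. It subtracts elements of $R$ any number of times. Then it enters the tester that Lemma~\ref{lem:four} provides for the singletons $\{b\}$ with $b+R^*\in\mathcal L$. In case (a) we are done.

In case (b) the reduction does not know the vectors, so the tester recomputes each bit whenever it is needed. The statement that a given bit of the vector at a given position has a given value is decidable in polynomial space. Reachability in a net with one counter that is confined to an interval $[0,M]$ is PSPACE-hard~\cite{FJ15}. So, for each such statement, we can construct in polynomial time such a net and a bound $M$ so that the statement holds if{f} the net can go from its initial to its final state, starting and ending with counter value $0$.

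The tester calls this net by adding $E\cdot(u,M-u)$ to the two given counters, where $u$ is the simulated counter and $E=2^{k+1}$. A call starts by adding $(0,EM)$ and ends by subtracting $(0,EM)$. After a successful call the tester subtracts the certified bit from the appropriate other counter. Calls preserve the sum of the two counters, and in an accepting execution this sum is less than $E$ when the final tester is entered. As in Lemma~\ref{lem:four}, all calls are therefore faithful.
\end{proof}

\subsection{Frames on at Most Two Counters}

\begin{lem}\label{lem:lattices}
If $|I|\leq2$, there is a list of polynomial size that contains a generating set of $\Lambda_G$ for every frame $G$ on $I$. It is computable in polynomial time if $|I|\leq1$, and in polynomial space if $|I|=2$.
\end{lem}
\begin{proof}
We put the empty set on the list, which covers the frames without edges. For an explicit strongly connected graph, a generating set is computable in polynomial time: fix paths $\pi_v$ from a root to all nodes $v$, and take the vectors $\Delta(\pi_v)+\Delta(a)-\Delta(\pi_{v'})$ for the edges $(v,a,v')$. This settles the case $I=\emptyset$.

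Let $i\in I$, and let $G$ have an edge, so that every node has an outgoing edge. Let $t$ be the least value of $v(i)-\vec a_-(i)$ over its edges $(v,a,v')$. Subtract $t$ from the $i$-th entry of every node. All edges remain enabled, and no further action becomes enabled. We thus get a frame with the same labelled graph and the same group. So we may assume that $G$ is \emph{anchored} at some action $a$: it has a node whose state is the source of $a$ and whose $i$-th entry is $\vec a_-(i)$.

If $I=\{i\}$, then $a$ determines this node. No state occurs in two nodes of $G$, since the path from the smaller to the larger one could be repeated forever. So it suffices to explore at most $|Q|$ nodes for each $a$.

Let $I=\{i,i'\}$, and let $G,G'$ be anchored at the same $a$, in nodes $v,v'$ with $v(i')\leq v'(i')$. The cycles of $G$ through $v$ generate $\Lambda_G$. They can be executed from $v'$, where they are cycles of $G'$. Hence $\Lambda_G\subseteq\Lambda_{G'}$, and the groups that belong to $a$ form a chain. Each of them is generated by vectors of norm at most $Ns_2$, so its index in the group of integer points of its span is at most $(dNs_2)^d$. A strict inclusion raises the rank or at least halves this index. The chain therefore has polynomial length. In polynomial space we can run through all frames on $I$, compute the Hermite normal form of $\Lambda_G$ by adding the elements of $Z_G$ one at a time, and keep the distinct results.
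\end{proof}

\subsection{Proof of Proposition~\ref{prop:tester}}

Let $W_I$ be the union of the sets $W_G$ over the pumpable frames on $I$. It suffices to build a tester for each $W_I$. Call a linear set \emph{certified} if its periods vanish on $I$ and it is included in one of these sets $W_G$. This is decidable in polynomial space by Proposition~\ref{prop:space}. All families $\mathcal L$ below consist of certified sets, and $k$ is a sufficiently large polynomial.

\emph{Case $|I|\geq4$.} We use Proposition~\ref{prop:size} and Lemma~\ref{lem:four}.

\emph{Case $|I|\leq2$.} Let $\Gamma$ be a set from the list of Lemma~\ref{lem:lattices}. Let $\Pi_\Gamma$ be the set of periods that Lemma~\ref{lem:boolean} computes from $E_J$ and the $m$ sets $P_i^I\cup\Gamma\cup-\Gamma$. If $\Gamma$ generates $\Lambda_G$, then by Lemma~\ref{lem:slices} the set $W_G$ is a union of certified sets of polynomial size with periods in $\Pi_\Gamma$. We list the vectors of all $\Pi_\Gamma$ that vanish on $I$, and apply Lemma~\ref{lem:list}, part (a) if $|I|\leq1$ and part (b) if $|I|=2$.

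\emph{Case $|I|=3$.} The previous argument with $\Gamma=\emptyset$ and Lemma~\ref{lem:list}(a) gives a tester for a subset of $W_I$ that includes $W_G$ whenever $\Lambda_G=\{\vec 0\}$. We add a second tester. It checks that all counters in $J$ are at least $\lambda=\lambda_3$, runs the reverse of $A$, and chooses $j\in J$. Then it enters the tester of Lemma~\ref{lem:four} for the certified sets whose periods vanish on $I\cup\{j\}$.

Suppose that the second tester accepts $x$. Then $x'\reach x$ for some pumpable frame $G$ on $I$ and some $x'\in W_G$. So $x$ is over $G$ and $x\sim_Gx'$. By the initial check $x\in\High_G$, and hence $x\in W_G$.

Conversely, let $x\in W_G$, where $G$ is pumpable and $\Lambda_G\neq\{\vec 0\}$. Some simple cycle has a nonzero displacement. By Lemma~\ref{lem:connect}(1), the node $x|_I$ lies on a cycle of length at most $3\ell$ whose displacement $\vec z$ has a positive entry. Let $t$ be the largest integer such that $x'=x-t\vec z$ is in $\High_G$. All of $x',x'+\vec z,\dots,x$ are in $\High_G$, so $x'\reach x$ and $x'\in W_G$. By maximality, $x'(j)<\lambda+\norm{\vec z}\leq2\lambda$ for some $j\in J$. Take a linear subset of $W_G$ from Proposition~\ref{prop:size} that contains $x'$. In expressing $x'$, periods with a positive $j$-th entry are used fewer than $2\lambda$ times in total. Moving them into the base gives a certified set of polynomial size that contains $x'$ and whose periods vanish on $I\cup\{j\}$. So the second tester accepts $x$. \qed

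\section{Universality, and Structural Liveness}\label{sec:expspace}

\begin{proof}[Proof of Theorem~\ref{thm:expspace}]
(1) After reversing the net, we ask whether $\pre(S)$ contains all configurations. This holds if{f} the core for $S$ from Theorem~\ref{thm:core} is empty, which we can check in space polynomial in $n+d^d$. The problem is EXPSPACE-hard already for singletons~\cite{JLS19}.

(2) As noted in~\cite{JL24}, an inductive set $C$ is a core for $H$ if{f} $C\cap H=\emptyset$ and $\pre(C\cup H)$ contains all configurations. The first condition is in coNP, and the second is an instance of (1). Hardness follows from (1) by taking $C=\emptyset$.

(3) Hardness is shown in~\cite{JP19}. Let $D$ be the set of configurations from which some action can never be enabled. The live configurations are exactly those outside $\pre(D)$. So the net is structurally live if{f} a core for $D$ is nonempty, and all elements of such a core are live.

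By Rackoff's bound and monotonicity, there is $\varrho=N^{d^{O(d)}}$, with $\varrho\geq N$, such that truncating all entries at $\varrho$ does not affect membership in $D$. Hence
\[D=\bigcup_{K\subseteq[1,d]}\big(B_K+\{\vec e_j\mid j\in K\}^*\big),\]
where $B_K$ consists of the elements of $D$ of norm at most $\varrho$ whose entries in $K$ equal $\varrho$. Rackoff's bound also lets us recognize $B_K$ in space polynomial in $n+d^d$. We apply Sections~\ref{sec:frames} and~\ref{sec:size} to $D$, with $m=2^d$ and with $\varrho$ in place of $N$. If the core is nonempty, then by Proposition~\ref{prop:size} it has an element of norm at most $\varrho^{2^d\cdot d^{O(d)}}=N^{d^{O(d)}}$. We try all configurations of this norm, using Proposition~\ref{prop:space} for singletons. The space needed is polynomial in $n+d^d$.
\end{proof}

\section{Semilinear Home-Spaces inside Reachability Sets}\label{sec:inside}

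Here we use two published results. They are stated for vector addition systems, and carry over to nets by encoding states in counters.
\begin{itemize}
\item If $Y\subseteq\post(x_0)$ is semilinear, then there are words $w_1,\dots,w_k$ over the actions such that each element of $Y$ is reached from $x_0$ by a word in $w_1^*\cdots w_k^*$~\cite[Theorem XIII.2]{Ler13b}. The set of all configurations reached by such a \emph{bounded language} is semilinear~\cite{FO97}.
\item For a semilinear set $Y$, it is decidable whether $\post(x_0)\cap Y$ is semilinear~\cite[Theorem 1.1 and the discussion after it]{GRE23}.
\end{itemize}

We fix $A$ and $x_0$, and define frames with respect to a bound $N$ for $A$. For a pumpable frame $G$, let $D_G$ be the set of configurations over $G$ that cannot reach $\High_G$. It is effectively semilinear, by Rackoff's bound as in Section~\ref{sec:expspace}. Let $O_G$ consist of the configurations over $G$ in an inductive core for $D_G$ given by Theorem~\ref{thm:core}. Then $O_G$ is inductive and effectively semilinear, and $\High_G$ is a home-space for it. The configuration $y$ of Lemma~\ref{lem:bottom} cannot reach $D_G$, so it can reach $O_G$. Hence every configuration can reach one of the sets $O_G\cap\High_G$.

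Write $[S]$ for the union of the classes of $\sim_G$ that meet $S$, and put
\[Y_G=[\post(x_0)\cap O_G]=[\post(x_0)\cap O_G\cap\High_G].\]
The relation $\{(z,y)\mid z\in O_G\cap\High_G,\ z\sim_Gy\}$ is effectively semilinear. So we can build a net $A_G$, with $d$ additional counters, that first runs $A$ from $x_0$ and then chooses a linear component of this relation. For a pair $(z,y)$ in this component, it subtracts $\vec z$ from the old counters and adds $\vec y$ to the new ones. It stops in a state $\out_q$, where $q$ is the state of $y$. Thus $(q,\vec y)\in Y_G$ if{f} $A_G$ can reach $(\out_q,\vec 0,\vec y)$. By the second result above, we can decide whether $Y_G$ is semilinear. Theorem~\ref{thm:inside} now follows from the next lemma.

\begin{lem}
The set $\post(x_0)$ includes a semilinear home-space for $x_0$ if{f} $Y_G$ is semilinear for every pumpable frame $G$.
\end{lem}
\begin{proof}
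Let $S\subseteq\post(x_0)$ be a semilinear home-space for $x_0$. Each element of $\post(x_0)\cap O_G$ can reach $S$, and this execution stays in $O_G$ and in one class of $\sim_G$. Hence $Y_G=[S\cap O_G]$, which is semilinear.

Conversely, let all $Y_G$ be semilinear. By the first result above, some bounded language of $A_G$ reaches $(\out_q,\vec 0,\vec y)$ for all $(q,\vec y)\in Y_G$. Deleting the new actions gives a bounded language of $A$. Let $S_G$ be the set of configurations in $O_G\cap\High_G$ that it reaches from $x_0$. Then $S_G$ is semilinear, and $[S_G]=Y_G$. Let $\vec w_G\geq\vec 0$ be the displacement of a full cycle of $G$ of length at most $\ell$, and put
\[S=\bigcup_G\big(S_G+\{\vec w_G\}^*\big).\]
This is a semilinear subset of $\post(x_0)$. Every element of $\post(x_0)$ can reach some $z\in O_G\cap\High_G$, and $z\sim_Gy$ for some $y\in S_G$. By Lemma~\ref{lem:connect}(2), $z$ can reach $y+\{\vec w_G\}^*\subseteq S$.
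\end{proof}

\section{Concluding Remarks}\label{sec:concl}

By Theorem~\ref{thm:main}, every future bound on reachability in a fixed dimension $d\geq4$ transfers to the home-space problem. The theorem concerns binary encoding and nets with states. Its upper bounds apply to Petri nets of dimension $d$, but the reductions add states, so we do not claim the equivalence within the class of one-state nets.

We do not know whether the exponent $d^{O(d)}$ in Theorems~\ref{thm:core} and~\ref{thm:expspace} can be lowered to $2^{O(d)}$. This would not change any of the complexity classes obtained here. We also leave open the complexity of the problem in Theorem~\ref{thm:inside}.

\end{document}
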